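\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Qkm}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ts}{\widetilde{s}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\hU}{\widehat{U^+}}
\newcommand{\ad}{\operatorname{ad}}
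\newcommand{\ir}[1]{{}_{#1}r}
\newcommand{\pr}[2]{\langle #1,\alpha_{#2}^\vee\rangle}
\newcommand{\act}{\triangleright}

\title{Closed formulas for quasi $K$-matrices of quantum symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We write the quasi $K$-matrix of every quantum symmetric pair of finite type, for all values of the parameters, as an explicit ordered product. Each factor is a $q$-exponential or a generating function of Rogers--Szeg\H{o} polynomials in two commuting elements. In particular, we find the missing rank one factors of types $BII$, $CII$, $DII$ and $FII$, and we show that the factorisation of Dobson and Kolb persists for non-standard parameters. The proof needs no calculations in rank two and applies to generalised Satake diagrams of Kac--Moody type. In that setting it shows that partial quasi $K$-matrices do not depend on a reduced expression, and it yields the relative braid group action on the coideal subalgebra.
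\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\g$ be a complex semisimple Lie algebra. The quasi $R$-matrix of $U_q(\g)$ is an ordered product of $q$-exponentials, one for each positive root \cite{KR90}, \cite{LS90}. Its counterpart for Letzter's quantum symmetric pair coideal subalgebras $\cB_{\bc,\bs}\subset U_q(\g)$, see \cite{Let99}, \cite{Kol14}, is the quasi $K$-matrix $\Qkm$. This element was introduced by Bao and Wang \cite{BW18a} and constructed in general in \cite{BK19}, \cite{AV22}. It underlies both the canonical bases and the universal $K$-matrix of a quantum symmetric pair, and it is defined by a recursion.

Dobson and Kolb \cite{DK19} proposed to solve this recursion in two steps. One first computes the quasi $K$-matrices $\Qkm_i$ of the rank one subdiagrams of the Satake diagram $(X,\tau)$. One then multiplies braid group translates of the $\Qkm_i$ along a reduced expression of the longest element of the restricted Weyl group $\tW$. For $\bs=\mathbf{0}$ they carried out both steps if $\g$ is of type $A$ or $X=\emptyset$, and they conjectured the product formula for all Satake diagrams. Wang and Zhang proved this conjecture \cite[Theorem 8.1]{WZ23}. They deduced it from their construction of a relative braid group action, which involves a type-by-type calculation in rank two.

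To our knowledge two gaps remained in finite type. The factors $\Qkm_i$ of types $BII$, $CII$, $DII$ and $FII$ were unknown, so that there was no explicit formula for any diagram containing one of these. Moreover, for $\bs\neq\mathbf{0}$ only unfactorised expressions involving the quasi $R$-matrix were available \cite[Section 3.5]{DK19}, \cite{KY26}. Beyond finite type, Wang and Zhang conjectured that their results extend to Kac--Moody algebras \cite[Section 1.5]{WZ23}. Zhang \cite{Zha23} constructed the braid group symmetries for three types of rank one subdiagrams, which cover the quasi-split case.

\subsection{Results}
We close both gaps. We work with generalised Satake diagrams in the sense of Regelskis and Vlaar \cite{RV20} and with arbitrary parameters $\bc$, $\bs$. Set $[x,y]_a=xy-ayx$ and $\{n\}_t=1+t+\dots+t^{n-1}$. Define power series $e_t$ and $\cE_t$ in commuting variables by
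\begin{equation}\label{eq:series}
 e_t(z)=\sum_{n\ge0}\frac{z^n}{\{n\}_t!},\qquad \cE_t(z_1+z_2,\,z_1z_2)=e_t(z_1)\,e_t(z_2).
\end{equation}
Equivalently, $\cE_t(x,y)=\sum_n H_n/\{n\}_t!$ where the Rogers--Szeg\H{o} polynomials $H_n$ are given by $H_0=1$, $H_1=x$ and $H_{n+1}=xH_n+(t^n-1)yH_{n-1}$. For $i\in I\setminus X$ let $Y_i=T_{w_X}(E_{\tau(i)})$ and let $\beta_i$ be the weight of $Y_i$.

\medskip
\noindent{\bf Theorem A.} (Theorem \ref{thm:rankone}) \emph{Assume that the rank one subdiagram of $i$ is of finite type. If $(\alpha_i,\beta_i)=0$, as in types $BII$ and $DII$, then}
\[
 \Qkm_i=e_{q_i^2}\big(q_ic_i[E_i,Y_i]_{q_i^{-2}}\big).
\]
\emph{In all other cases, including $CII$ and $FII$, one has $\Qkm_i=\cE_{q_i^2}(x_i,y_i)$ for two explicitly given commuting elements $x_i,y_i\in U^+$.}
\medskip

Let $\Omega_i$ be the rescaled Lusztig automorphism attached to the generator $\ts_i$ of $\tW$, see \eqref{eq:Omega}. The rescaling does not depend on $\bs$. Following \cite{DK19}, the partial quasi $K$-matrix of a reduced expression $w=\ts_{i_1}\cdots\ts_{i_r}$ is
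\begin{equation}\label{eq:partial}
 \Qkm_w=\Qkm^{[r]}\cdots\Qkm^{[2]}\,\Qkm^{[1]},\qquad \Qkm^{[k]}=\Omega_{i_1}\cdots\Omega_{i_{k-1}}(\Qkm_{i_k}).
\end{equation}

\noindent{\bf Theorem B.} (Corollary \ref{cor:finite}) \emph{For every generalised Satake diagram of finite type and all parameters $\bc$, $\bs$ one has $\Qkm=\Qkm_{\widetilde w_0}$, for any reduced expression of the longest element $\widetilde w_0\in\tW$.}
\medskip

Together, Theorems A and B give a closed formula for $\Qkm$ in all finite types. For Satake diagrams and $\bs=\mathbf{0}$, Theorem B is the theorem of Wang and Zhang, which we do not use. We obtain Theorem B from a result in Kac--Moody type.

\medskip
\noindent{\bf Theorem C.} (Theorems \ref{thm:reflection}, \ref{thm:partial}) \emph{Let $\g$ be a symmetrisable Kac--Moody algebra. For every generator $\ts_i$ of $\tW$ one has}
\[
 \Omega_i(\Qkm_i^{-1}\Qkm)=\Qkm\,\Qkm_i^{-1}.
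\]
\emph{For every $w\in\tW$ the element $\Qkm_w$ depends only on $w$, and all weight components of $\Qkm\,\Qkm_w^{-1}$ lie in $U^+\cap T_w(U^+)$.}
\medskip

The order of deduction in \cite{WZ23} can now be reversed. This establishes the conjectured braid group action in Kac--Moody type. We formulate it for the algebras $\cB_{\bc,\bs}$, while \cite{WZ23} mainly treats their universal version.

\medskip
\noindent{\bf Theorem D.} (Theorem \ref{thm:braid}) \emph{The formula $\bT_i(b)=\Qkm_i\,\Omega_i^{-1}(b)\,\Qkm_i^{-1}$ defines automorphisms of $\cB_{\bc,\bs}$ which satisfy the braid relations of $\tW$.}
\medskip

All four theorems come from a single vector, namely the spherical vector in the smallest nontrivial spherical module of a rank one subdiagram. Its image in $U^+$ is the coefficient of a first order $q$-difference equation for $\Qkm_i$, and this gives Theorem A. The ratio of its extreme weight components is the scalar by which $\Omega_i$ is rescaled. Theorem C follows because $\Qkm\,\Qkm_i^{-1}$ consists of spherical vectors for an adjoint action. Spherical vectors in rank one were computed case by case by Watanabe \cite{Wat23}, and Meereboer \cite{Mee26} proved invariance of spherical functions under the operators of Wang and Zhang. Proposition \ref{prop:extreme} below is close in spirit to these results.

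In infinite type our results do not determine all of $\Qkm$. We split off explicit infinite products on both sides (Corollary \ref{cor:infinite}), but we do not compute the middle factor.

\subsection{Organisation}
Section \ref{sec:W} sorts the rank one subdiagrams into three cases and recalls the group $\tW$. Sections \ref{sec:QEA} and \ref{sec:QSP} contain the background on quantum groups and quantum symmetric pairs. Theorem A is proved in Section \ref{sec:rankone}, Theorems B and C in Section \ref{sec:partial}, and Theorem D in Section \ref{sec:braid}.

\section{The restricted Weyl group}\label{sec:W}

\subsection{Generalised Satake diagrams}
Let $\g$ be a symmetrisable Kac--Moody algebra with simple roots $\alpha_i$ for $i\in I$, root lattice $Q$, positive cone $Q^+$, and Weyl group $W$ with length function $\ell$. We normalise the invariant form so that all $(\alpha_i,\alpha_i)$ are positive even integers, and we set $\pr{\mu}{i}=2(\mu,\alpha_i)/(\alpha_i,\alpha_i)$ and $a_{ij}=\pr{\alpha_j}{i}$. A subset $J\subseteq I$ determines $Q_J\subseteq Q$ and $W_J\subseteq W$. If $J$ is of finite type, then $w_J$ denotes the longest element of $W_J$, and $\tau_J$ is defined by $w_J(\alpha_j)=-\alpha_{\tau_J(j)}$.

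\begin{definition}[\cite{RV20}]\label{def:gsat}
A \emph{generalised Satake diagram} consists of a subset $X\subset I$ of finite type and an involutive diagram automorphism $\tau$, preserving the form, such that $\tau|_X=\tau_X$ and such that there are no $i\in I\setminus X$, $j\in X$ with $\tau(i)=i$, $w_X(\alpha_i)=\alpha_i+\alpha_j$ and $a_{ij}=a_{ji}=-1$.
\end{definition}

Every Satake diagram is of this kind. Fix such a pair $(X,\tau)$, and set $\Theta=-w_X\circ\tau$ and $\beta_i=-\Theta(\alpha_i)=w_X(\alpha_{\tau(i)})$ for $i\in I\setminus X$. The involution $\Theta$ fixes $Q_X$ pointwise. Hence any $\mu$ with $\Theta(\mu)=-\mu$ is orthogonal to $Q_X$ and is fixed by $w_X$ and by $\tau$. In particular $\alpha_i+\beta_i=\alpha_{\tau(i)}+\beta_{\tau(i)}$.

\subsection{Subdiagrams of rank one}
For $i\in I\setminus X$ set $J_i=X\cup\{i,\tau(i)\}$. Let $I_f$ be the set of those $i\in I\setminus X$ for which $J_i$ is of finite type.

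\begin{lemma}\label{lem:cases}
Each $i\in I_f$ belongs to one of the following three cases, in which we define $\nu_i$ and $m_i$ as shown. The last column lists the Satake diagrams which occur.
\[
\begin{array}{c|c|c|c|l}
 &\text{condition}&\nu_i&m_i&\\ \hline
 \mathrm{(a)}&\beta_i=\alpha_i&\alpha_i&2&AI_1\\
 \mathrm{(b)}&\pr{\beta_i}{i}=0&(\alpha_i+\beta_i)/2&1&AIII_{11},\ AII_3,\ BII,\ DII\\
 \mathrm{(c)}&\pr{\beta_i}{i}=-1&\alpha_i+\beta_i&1&AIV,\ CII,\ FII
\end{array}
\]
Let $J=J_i$. Then $\pr{\nu_i}{j}$ is $0$ for $j\in X$ and $m_i$ for $j\in\{i,\tau(i)\}$, and $w_J(\nu_i)=-\nu_i$. The involution $\tau_J$ preserves $X$ and $\{i,\tau(i)\}$. In case {\rm(c)} the weight $\nu_i$ is a root of the same length as $\alpha_i$, and $\tau_J(i)=\tau(i)$.
\end{lemma}

\begin{proof}
As $\alpha_i$ and $\beta_i$ are positive roots of equal length in a finite root system, we only need to exclude $\pr{\beta_i}{i}=1$. If $\tau(i)\ne i$, then $(\alpha_i,\beta_i)\le0$. Assume that $\tau(i)=i$ and $\pr{\beta_i}{i}=1$. Then $\gamma=\beta_i-\alpha_i\in Q_X$ is a positive root of the same length as $\alpha_i$, and $\pr{\gamma}{i}=-1$. Hence exactly one neighbour $j$ of $i$ occurs in $\gamma$, with coefficient $1$, and $a_{ij}=-1$. The coefficient of $\alpha_j^\vee$ in $\gamma^\vee$ is the integer $a_{ij}/a_{ji}$, so $a_{ji}=-1$. As $\alpha_i+\beta_i$ is orthogonal to $\alpha_j$, we get $\pr{\gamma}{j}=-2a_{ji}=2$ and hence $\gamma=\alpha_j$. This contradicts Definition \ref{def:gsat}.

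The values $\pr{\nu_i}{j}$ are immediate, and they show that $\nu_i$ is dominant for $J$. In cases (a) and (c) it is a root conjugate to $\alpha_i$. In case (b) the product of the reflections in $\alpha_i$ and $\beta_i$ maps it to $-\nu_i$. So in all cases $w_J(\nu_i)=-\nu_i$, and therefore $\tau_J$ preserves $\{i,\tau(i)\}$. Finally, consider case (c) with $\tau(i)\neq i$. Then $i$ and $\tau(i)$ lie in the same component of $J$. This component has a nontrivial automorphism and so is simply laced, and its highest root $\nu_i$ is non-orthogonal to two simple roots. It is thus of type $A$ with end nodes $i$ and $\tau(i)$.
\end{proof}

\subsection{The subgroup $\tW$}
For $i\in I_f$ set $\ts_i=w_{J_i}w_X$. By Lemma \ref{lem:cases} this is an involution which commutes with $w_X$ and $\tau$, permutes the roots $\alpha_j$ with $j\in X$, and makes $\alpha_i$ and $\alpha_{\tau(i)}$ negative. If $\Theta(\mu)=-\mu$, then
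\begin{equation}\label{eq:refl}
 \ts_i(\mu)=\mu+2n_i(\mu)\nu_i\qquad\text{where } n_i(\mu)=-\pr{\mu}{i}/m_i,
\end{equation}
because $\mu+n_i(\mu)\nu_i$ is orthogonal to $Q_{J_i}$.

The restricted Weyl group $\tW$ is the subgroup of $W$ generated by the $\ts_i$. It is a Coxeter group on these generators, and an expression $w=\ts_{i_1}\cdots\ts_{i_r}$ is reduced if and only if $\ell(w)=\sum_k\ell(\ts_{i_k})$. In finite type its longest element is $\widetilde w_0=w_Iw_X$. For these facts see \cite[Theorem 5.9]{Lus76}, \cite[Section 2.2]{DK19} and, for generalised Satake diagrams, \cite{RV22}. For $u\in\tW$ the above properties of $\ts_i$ give
\begin{equation}\label{eq:positive}
 \ell(u\ts_i)=\ell(u)+\ell(\ts_i)\quad\Longrightarrow\quad u(\alpha_j)>0\ \text{ for all } j\in J_i.
\end{equation}

\section{Factorisation of quasi $K$-matrices}

\subsection{Quantised enveloping algebras}\label{sec:QEA}
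Let $\K$ be the algebraic closure of $\mathbb{C}(q)$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$. Let $U$ be the quantised enveloping algebra over $\K$ with generators $E_i,F_i,K_i^{\pm1}$ as in \cite[3.1]{Lus94}, with
\[
 \Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
We write $[n]_i$ for the symmetric $q_i$-numbers and $E_i^{(n)}$ for divided powers. The left adjoint action satisfies $\ad(E_i)(x)=E_ix-K_ixK_i^{-1}E_i$ and $\ad(F_i)(x)=(F_ix-xF_i)K_i$. For $J\subseteq I$ let $U_J=U_J^-U_J^0U_J^+$ be the subalgebra with generators indexed by $J$.

The algebra $U$ is $Q$-graded. Let $\hU=\prod_{\mu\in Q^+}U^+_\mu$. Identities involving elements of $\hU$ are understood weight by weight, and automorphisms are applied term by term. The skew derivations $\ir{i},r_i$ of $U^+$ satisfy
\begin{gather}
 xF_i-F_ix=\frac{r_i(x)K_i-K_i^{-1}\,\ir{i}(x)}{q_i-q_i^{-1}},\label{eq:commF}\\
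 \ir{i}(xy)=\ir{i}(x)y+K_ixK_i^{-1}\,\ir{i}(y),\qquad r_i(xy)=r_i(x)K_iyK_i^{-1}+x\,r_i(y),\notag
\end{gather}
and $\ir{i}$ commutes with $r_j$. An element of nonzero weight vanishes if it is killed by all $\ir{i}$, or by all $r_i$ \cite[1.2.13--15, 3.1.6]{Lus94}.

Let $T_i$ denote Lusztig's symmetry $T''_{i,1}$, both on $U$ and on integrable modules, so that $T_i(uv)=T_i(u)T_i(v)$. If $w(\alpha_j)>0$, then $T_w(E_j)$ and $T_{w^{-1}}^{-1}(E_j)$ lie in $U^+$ \cite[40.1.2]{Lus94}. If $J$ is of finite type, $j\in J$ and $j'=\tau_J(j)$, then
\begin{equation}\label{eq:Tw0}
 T_{w_J}^{-1}(E_j)=-K_{j'}^{-1}F_{j'},\qquad T_{w_J}^{-1}(F_j)=-E_{j'}K_{j'},\qquad T_{w_J}^{-1}(K_j)=K_{j'}^{-1}.
\end{equation}
For vectors $v,v'$ in integrable modules, where $v$ has weight $\gamma$ and $F_jv=0$, we have by \cite[5.2.2, 5.3.4]{Lus94}
\begin{equation}\label{eq:Tlow}
 T_jv=E_j^{(a)}v\quad\text{with } a=-\pr{\gamma}{j},\qquad T_j(v\otimes v')=T_jv\otimes T_jv'.
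\end{equation}
Integrable modules separate the elements of $U$ \cite[3.5.4]{Lus94}. In particular, $T_j$ fixes every element which commutes with $E_j$, $F_j$ and $K_j$.

Let $J$ be of finite type and let $\xi$ be a lowest weight vector, of weight $\lambda$, in a finite dimensional $U_J$-module. For $w\in W_J$ the extremal vector $\xi_{w\lambda}=T_w\xi$ depends only on $w\lambda$. For $\gamma\in W_J\lambda$ and $j\in J$ we have
\begin{equation}\label{eq:extremal}
 F_j\xi_\gamma=0,\quad T_j\xi_\gamma=E_j^{(a)}\xi_\gamma=\xi_{\gamma+a\alpha_j}\qquad\text{if } a=-\pr{\gamma}{j}\geq0.
\end{equation}
Hence $T_{w_X}\xi_\gamma=\xi_{w_X\gamma}$ if $X\subseteq J$ and $\gamma$ is antidominant for $X$.

We write $\deg_J$ for the grading of $U$ given by the sum of the coefficients of the $\alpha_k$ with $k\notin J$. The following properties of the quantum nilradical are standard.

\begin{lemma}\label{lem:nil}
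Let $J$ be of finite type and $\cN=\{x\in U^+\mid r_j(x)=0\text{ for all }j\in J\}$.
\begin{enumerate}
\item The subalgebra $\cN$ is stable under $\ad(U_J)$, its $\deg_J$-homogeneous components are finite dimensional, and multiplication $\cN\otimes U_J^+\to U^+$ is bijective.
\item Let $x_0\in\cN$ be a lowest weight vector for $\ad(U_J)$ and $w\in W_J$. Then the image of $x_0$ under the automorphism $T_w$ equals its image under the operator $T_w$ on the module $\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Stability follows from \eqref{eq:commF} and the rule for $r_j$. By the quantum Serre relations the modules $\ad(U_J^+)(E_k)$ for $k\notin J$ are finite dimensional. They generate a subalgebra $\cN'\subseteq\cN$ with $\cN'U_J^+=U^+$. As $r_j(xu)=xr_j(u)$ for $x\in\cN$ and $j\in J$, the multiplication map $\cN\otimes U^+_J\to U^+$ is injective. Hence $\cN=\cN'$.

(2) For an integrable $U$-module $M$ the action map $\cN\otimes M\to M$ is $U_J$-linear. If $x\in\cN$ is a weight vector with $\ad(F_j)(x)=0$, then \eqref{eq:Tlow} gives $T_j(xv)=\ad(E_j^{(a)})(x)\,T_jv$ for all $v\in M$. Hence $T_j(x)=\ad(E_j^{(a)})(x)$. Now use \eqref{eq:extremal} and induction on $\ell(w)$.
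\end{proof}

\subsection{Quantum symmetric pairs}\label{sec:QSP}
Let $I_{ns}=\{i\in I\setminus X\mid\beta_i=\alpha_i\}$. We fix parameters $c_i\in\K^\times$ and $s_i\in\K$ for $i\in I\setminus X$, subject only to the usual conditions
\begin{gather*}
 (\alpha_i,\beta_i)=0\ \Longrightarrow\ c_i=c_{\tau(i)},\\
 s_k\ne0\ \Longrightarrow\ k\in I_{ns}\text{ and } a_{ik}\in2\Z\text{ for all } i\in I_{ns}.
\end{gather*}
Our $c_i$ corresponds to $c_is(\tau(i))$ in \cite{DK19}. Recall that $Y_i=T_{w_X}(E_{\tau(i)})$. By Lemma \ref{lem:nil} this element lies in $\ad(U_X^+)(E_{\tau(i)})$. Set $B_j=B_j'=F_j$ for $j\in X$, and
\[
 B_i=F_i-c_iY_iK_i^{-1}+s_iK_i^{-1},\qquad
 B_i'=F_i-c_{\tau(i)}K_iT_{w_X}^{-1}(E_{\tau(i)})+s_iK_i
\]
for $i\in I\setminus X$. Let $U^0_\Theta$ be the span of the $K_\mu$ with $\Theta(\mu)=\mu$. The algebra $\cB=\cB_{\bc,\bs}$ is generated by $U_X$, $U_\Theta^0$ and all $B_i$.

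For $J=J_i$ let $\cB_J\subseteq U_J$ be the subalgebra generated by $U_X$, $(K_iK_{\tau(i)}^{-1})^{\pm1}$, $B_i$ and $B_{\tau(i)}$. Define $\cB_J'$ in the same way using $B'_i$ and $B'_{\tau(i)}$. As in \cite[Proposition 5.2]{Kol14} one has
\begin{equation}\label{eq:coideal}
 \Delta(B_j)\in B_j\otimes K_j^{-1}+1\otimes F_j+\cB_J\otimes U_J^+U_J^0\qquad\text{for } j\in J,
\end{equation}
so $\cB_J$ is a right coideal subalgebra of $U_J$.

We take the existence of the quasi $K$-matrix from \cite[Theorem 7.3]{AV22}, which extends \cite[Theorem 6.10]{BK19}; see also \cite{Kol22}. We state it without bar involutions, as in \cite[Theorem 3.16]{WZ23}.

\begin{theorem}\label{thm:exist}
There is a unique $\Qkm=\sum_\mu\Qkm_\mu\in\hU$ with $\Qkm_0=1$ and $B_i\Qkm=\Qkm B_i'$ for all $i\in I$. It commutes with $U_X$ and $U_\Theta^0$.
\end{theorem}

By \eqref{eq:commF} we obtain the recursion
\begin{equation}\label{eq:rec}
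 \ir{i}(\Qkm)=A_i\Qkm,\qquad A_i=(q_i-q_i^{-1})\big(q^{(\alpha_i,\beta_i)}c_iY_i-s_i\big),
\end{equation}
with $A_j=0$ for $j\in X$. Hence all weights of $\Qkm$ lie in the lattice $\Lambda$ spanned by the $\alpha_k+\beta_k$ for $k\in I\setminus X$ and by the $\alpha_k$ with $s_k\neq0$. We have $\Theta=-\mathrm{id}$ on $\Lambda$, and
\begin{equation}\label{eq:integer}
 n_i(\mu)\in\Z\qquad\text{for all }\mu\in\Lambda,\ i\in I_f.
\end{equation}
Indeed, this is clear if $m_i=1$. If $m_i=2$, then $i\in I_{ns}$ and $\pr{\alpha_k+\beta_k}{i}=2a_{ik}$, while $a_{ik}$ is even if $s_k\neq0$. By \eqref{eq:refl} the lattice $\Lambda$ is stable under $\tW$.

The rank one quasi $K$-matrix $\Qkm_i$ is the component of $\Qkm$ in $\deg_{J_i}$-degree zero. It satisfies $B_j\Qkm_i=\Qkm_iB_j'$ and $\ir{j}(\Qkm_i)=A_j\Qkm_i$ for all $j\in J_i$. For $i\in I_f$ its weights are multiples of $\nu_i$.

For $J\subseteq I$ let $\cP_J=U_J^-U_J^0U^+$ be the subalgebra generated by $U_J$ and $U^+$. For $k\notin J$ the spaces $K_k^{\pm1}\cP_J$ are $\cP_J$-bimodules which are stable under $T_j^{\pm1}$ for all $j\in J$.

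\begin{lemma}\label{lem:rigid}
Let $k\notin J$ and let $G\in\hU$ have constant term $1$. If $z\in K_k^{-1}\cP_J$ and $z'\in K_k\cP_J$ satisfy $zG=Gz'$, then $z=0$.
\end{lemma}

\begin{proof}
The weight components of $zG$ lie in $K_k^{-1}\cP_J\cap K_k\cP_J$, which is zero by the triangular decomposition. As $G$ is invertible we get $z=0$.
\end{proof}

As a first application we recover the following fact, see \cite[Theorem 4.2]{BW18b}.

\begin{corollary}\label{cor:black}
The automorphism $T_{w_X}$ preserves $\cB$ and $\cB_{J_i}$.
\end{corollary}

\begin{proof}
Let $T=T_{w_X}^{\pm1}$ and $k\notin X$. Write $T(F_k)=\sum uF_ku'$ with $u,u'\in U_X$. As $\Qkm$ commutes with $U_X$, we have $T(\Qkm)=\Qkm$. So Lemma \ref{lem:rigid} applies with $J=X$ and $G=\Qkm$ to $z=T(B_k)-\sum uB_ku'$ and $z'=T(B_k')-\sum uB_k'u'$. Hence $T(B_k)\in U_XB_kU_X$. The other generators pose no difficulty, since $w_X(\mu)-\mu\in Q_X$ for all $\mu\in Q$.
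\end{proof}

\subsection{Quasi $K$-matrices of rank one}\label{sec:rankone}
In this section we fix $i\in I_f$ and write $J=J_i$ and $\nu=\nu_i$. Define
\begin{equation}\label{eq:kappa}
 \kappa_i=q_i^2c_i\ \text{ in case (a)},\qquad \kappa_i=q_ic_i\ \text{ in case (b)},\qquad \kappa_i=q_ic_ic_{\tau(i)}\ \text{ in case (c)}.
\end{equation}
A vector $v$ in a $U_J$-module is called \emph{spherical} if $bv=\varepsilon(b)v$ for all $b\in\cB_J$. Note that $\varepsilon(B_i)=s_i$. Let $V(\nu)$ be the simple $U_J$-module of highest weight $\nu$. Its lowest weight is $-\nu$, and we fix a lowest weight vector $\xi=\xi_{-\nu}$.

\subsubsection{The spherical vector}
We define a vector $v_0\in V(\nu)$ of weight zero. In case (a) set $v_0=s_i(1-q_i^2)[2]_i^{-1}E_i\xi$. In case (b) set $v_0=0$.

In case (c) let $S$ be the set of nodes $k$ in the component of $J$ containing $i$ for which $(\alpha_k,\alpha_k)\le(\alpha_i,\alpha_i)$. We view $S$ as a tree with root $i$. If $l$ is a child of $k$, then $\alpha_l$ is not longer than $\alpha_k$, and so $a_{kl}=-1$. Define vectors $u_k$ of weight $-\alpha_k$ by
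\[
 u_i=\xi_{-\alpha_i},\qquad u_l=E_kF_lu_k\quad\text{if $l$ is a child of $k$.}
\]
If all roots $\alpha_k$ with $k\in S$ have the same length, then \eqref{eq:extremal} gives $u_k=\xi_{-\alpha_k}$ for all $k$. This applies to all Satake diagrams, and whenever $\tau(i)\neq i$. Let $C$ be the $S\times S$ matrix whose nonzero entries are
\[
 C_{kk}=[2]_k,\qquad C_{lk}=1,\quad C_{kl}=[-a_{lk}]_l\quad\text{if $l$ is a child of $k$.}
\]
As $S$ is a tree, $\det C$ specialises at $q=1$ to the determinant of the Cartan matrix of $S$. So $C$ is invertible, and we set
\begin{equation}\label{eq:v0}
 v_0=\sum_{k\in S}\gamma_kE_ku_k,\qquad \gamma_k=q_i\sum_{l\in\{i,\tau(i)\}}(C^{-1})_{kl}\,c_l .
\end{equation}

\begin{lemma}\label{lem:spherical}
The vector $v=\xi+v_0+\kappa_i\xi_\nu$ is spherical. In case {\rm(b)} we have $\xi_\nu=E_iY_i\xi$, and in case {\rm(c)} we have $\kappa_i\xi_\nu=c_iE_iY_iv_0$.
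\end{lemma}

\begin{proof}
The vectors $\xi$ and $\xi_\nu$ are $U_X$-invariant, and $K_iK_{\tau(i)}^{-1}$ fixes $v$. Case (a) is a direct calculation in the three dimensional $U_q(\mathfrak{sl}_2)$-module, using $F_iE_i\xi=[2]_i\xi$ and $F_i\xi_\nu=E_i\xi$.

In cases (b) and (c) we have $s_i=0$ and $K_i^{-1}\xi=q_i\xi$. For any $U_X$-invariant vector $u$ one has $Y_iu=T_{w_X}(E_{\tau(i)}u)$. So \eqref{eq:extremal} gives
\[
 Y_i\xi=\xi_{\beta_i-\nu},\qquad E_i\xi_{\nu-\alpha_i}=\xi_\nu,\qquad F_i\xi_\nu=\xi_{\nu-\alpha_i}.
\]
In case (b) we have $\beta_i-\nu=\nu-\alpha_i$, and hence $B_iv=(\kappa_i-q_ic_i)\xi_{\nu-\alpha_i}=0$. The same holds for $\tau(i)$ because $c_i=c_{\tau(i)}$.

In case (c) all nonzero weights of $V(\nu)$ are roots, in the component of $i$, which are not longer than $\nu$. We claim that $F_lE_ku_k=C_{lk}u_l$ for $k,l\in S$. For $k=l$ this follows from $F_ku_k=0$. If $k$ and $l$ are distinct and not adjacent, then $F_lu_k=0$. If $l$ is a child of $k$, then $F_lE_ku_k=u_l$ by definition. Moreover, neither $2\alpha_k+\alpha_l$ nor $\alpha_l-\alpha_k$ is a root in this situation, so that
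\[
 F_kE_lu_l=E_l(F_kE_k)F_lu_k=E_lF_lu_k=[-a_{lk}]_l\,u_k.
\]
This proves the claim. For $l\in J\setminus S$ the weight $-\alpha_l$ does not occur in $V(\nu)$. Therefore \eqref{eq:v0} gives
\[
 F_lv_0=0\quad\text{for } l\in X,\qquad F_lv_0=q_ic_l\,\xi_{-\alpha_l}\quad\text{for } l\in\{i,\tau(i)\}.
\]
In particular $v_0$ is $U_X$-invariant. As $2\alpha_{\tau(i)}$ is not a weight of $V(\nu)$, we have $E_{\tau(i)}v_0=E_{\tau(i)}^{(2)}F_{\tau(i)}v_0=q_ic_{\tau(i)}\xi_{\alpha_{\tau(i)}}$. Hence $Y_iv_0=q_ic_{\tau(i)}\xi_{\beta_i}$. Since $\nu=\alpha_i+\beta_i$, this gives the formula for $\kappa_i\xi_\nu$ and
\[
 B_iv=(F_iv_0-q_ic_i\,\xi_{-\alpha_i})+(\kappa_i\,\xi_{\beta_i}-c_iY_iv_0)=0.
\]
The same calculation applies to $\tau(i)$.
\end{proof}

\begin{proposition}\label{prop:extreme}
Let $V$ be a finite dimensional simple $U_J$-module and $x\in V$ a nonzero spherical vector. Then the lowest weight component $x_0$ of $x$ is nonzero. If the lowest weight of $V$ is $-n\nu$ with $n\in\Z_{\ge0}$, then the highest weight component of $x$ is $\kappa_i^n\,T_{\ts_i}x_0$.
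\end{proposition}

\begin{proof}
Let $x_\lambda$ be a nonzero weight component of $x$ of minimal height. Taking the component of weight $\lambda-\alpha_j$ in $B_jx=\varepsilon(B_j)x$ gives $F_jx_\lambda=0$ for all $j\in J$. This proves the first claim, and it shows that $x$ is determined by $x_0$.

As $\cB_J$ is a right coideal, tensor products of spherical vectors are spherical. So $v^{\otimes n}\in V(\nu)^{\otimes n}$ is spherical. Its extreme components are $\xi^{\otimes n}$ and $\kappa_i^n\xi_\nu^{\otimes n}$, and $\xi_\nu^{\otimes n}=T_{\ts_i}(\xi^{\otimes n})$ by \eqref{eq:Tlow}. Now project onto the summand generated by $\xi^{\otimes n}$, which is isomorphic to $V$.
\end{proof}

\subsubsection{The closed formula}
We map $V(\nu)$ to $U_J^+$ by means of the adjoint action, as in \cite{JL94}. The algebra $U_J^+$ acts on itself by $u\act x=\ad(u)(xK_{-2\nu})K_{2\nu}$. The generators act by $q$-commutators
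\begin{equation}\label{eq:act}
 E_j\act x=E_jx-q^{(\alpha_j,\mu-2\nu)}xE_j\qquad\text{for $x$ of weight }\mu.
\end{equation}
The annihilator of $\xi$ in $U_J^+$ is the left ideal generated by the $E_j^{n_j+1}$ with $n_j=\pr{\nu}{j}$, and \eqref{eq:act} shows that $E_j^{n_j+1}\act1=0$. Hence there is a linear map
\[
 \pi:V(\nu)\to U_J^+,\qquad \pi(u\xi)=u\act1\quad\text{for } u\in U_J^+.
\]
It raises weights by $\nu$.

\begin{lemma}\label{lem:pi}
Let $u\in V(\nu)$ and let $x=\pi(u)$.
\begin{enumerate}
\item We have $\ir{j}(x)=(q_j-q_j^{-1})\,\pi(K_jF_ju)$ for all $j\in J$.
\item If $u$ is $U_X$-invariant and $x$ has weight $\mu\in\Z\nu$, then $Y_i\act x=Y_ix-q^{(\alpha_i,\mu-2\nu)}xY_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both sides vanish for $u=\xi$. If $u$ has weight $\gamma$, then
\begin{align*}
 \ir{j}(E_k\act x)&=q^{(\alpha_j,\alpha_k)}E_k\act\ir{j}(x)+\delta_{jk}(1-q^{2(\alpha_j,\gamma)})x,\\
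 (q_j-q_j^{-1})K_jF_jE_ku&=q^{(\alpha_j,\alpha_k)}E_k(q_j-q_j^{-1})K_jF_ju+\delta_{jk}(1-q^{2(\alpha_j,\gamma)})u.
\end{align*}
So the claim follows by induction on the height of $\gamma$.

(2) For $j\in X$ we have $E_j\act x=0$, so $z=xK_{-2\nu}$ commutes with $U_X^+U_X^0$. Write $Y_i=\ad(h)(E_{\tau(i)})$ with $h\in U_X^+$. Then
\[
 \ad(Y_i)(z)=\ad(h)\ad(E_{\tau(i)})(z)=Y_iz-q^{(\alpha_{\tau(i)},\mu)}zY_i.
\]
It remains to note that $(\nu,\alpha_i)=(\nu,\alpha_{\tau(i)})=(\nu,\beta_i)$.
\end{proof}

\begin{theorem}\label{thm:rankone}
Let $i\in I_f$ and $t=q_i^2$. In the three cases of Lemma \ref{lem:cases} we have
\begin{align*}
 \mathrm{(a)}\qquad&\Qkm_i=\cE_t\big(-(q_i-q_i^{-1})s_iE_i,\ q_ic_iE_i^2\big),\\
 \mathrm{(b)}\qquad&\Qkm_i=e_t\big(q_ic_i[E_i,Y_i]_{q_i^{-2}}\big),\\
 \mathrm{(c)}\qquad&\Qkm_i=\cE_t(x_i,y_i).
\end{align*}
In case {\rm(c)} the elements $x_i$ and $y_i$ commute and are given in terms of \eqref{eq:v0} by
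\[
 x_i=\frac{1}{1-q_i^{-2}}\sum_{k\in S}\gamma_k\,E_k\act\pi(u_k),\qquad
 y_i=\frac{c_i}{1-q_i^{-2}}\big[E_i,[Y_i,x_i]_{q_i^{-1}}\big]_{q_i^{-2}}.
\]
\end{theorem}

\begin{proof}
Let $P=\pi(v)=1+M+N$, where $M=\pi(v_0)$ has weight $\nu$ and $N=\kappa_i\pi(\xi_\nu)$ has weight $2\nu$. As $E_j\act N=0$ for all $j\in J$, Equation \eqref{eq:act} shows that $N$ is central in $U_J^+$. Let $\varrho$ be the automorphism of $U_J^+$ which multiplies elements of weight $\mu$ by $q^{-(\nu,\mu)}$. We claim that
\begin{equation}\label{eq:difference}
 \Qkm_i=P\,\varrho(\Qkm_i).
\end{equation}

The relation $K_iB_iv=s_iK_iv$ reads $K_iF_iv=q^{(\alpha_i,\beta_i)}c_iY_iv-s_iv+s_iK_iv$. Apply $\pi$, and use Lemma \ref{lem:pi} together with $\pi(K_iv)=q^{-(\nu,\alpha_i)}K_iPK_i^{-1}$. This gives
\[
 \ir{j}(P)=A_jP-q^{-(\nu,\alpha_j)}K_jPK_j^{-1}\varrho(A_j)
\]
for $j=i$, and likewise for $j=\tau(i)$. For $j\in X$ both sides vanish. On the other hand, $\ir{j}(\varrho(\Qkm_i))=q^{-(\nu,\alpha_j)}\varrho(A_j)\varrho(\Qkm_i)$. Hence $\ir{j}(P\varrho(\Qkm_i))=A_jP\varrho(\Qkm_i)$ for all $j\in J$. This recursion has only one solution with constant term $1$, and \eqref{eq:difference} follows.

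Equation \eqref{eq:difference} determines the component of $\Qkm_i$ of weight $n\nu$ from the lower ones, as $q^{-n(\nu,\nu)}\neq1$ for $n>0$. To solve it, set $p=t^{-1}$. Comparing coefficients shows that $e_t(z)=(1+(1-p)z)\,e_t(pz)$, and hence
\[
 \cE_t(x,y)=\big(1+(1-p)x+(1-p)^2y\big)\,\cE_t(px,p^2y).
\]

In case (b) we have $M=0$ and $\varrho(N)=pN$, so $\Qkm_i=e_t(N/(1-p))$. Lemmas \ref{lem:spherical} and \ref{lem:pi} give
\[
 N=q_ic_i\,E_i\act(Y_i\act1)=(1-p)\,q_ic_i[E_i,Y_i]_{q_i^{-2}}.
\]

In cases (a) and (c) we have $\varrho(M)=pM$ and $\varrho(N)=p^2N$, so
\[
 \Qkm_i=\cE_t\big(M/(1-p),\,N/(1-p)^2\big).
\]
In case (a) insert $\pi(E_i\xi)=(1-p^2)E_i$ and $\pi(\xi_\nu)=(1-p)(1-p^2)[2]_i^{-1}E_i^2$. In case (c) use $N=c_iE_i\act(Y_i\act M)=c_i[E_i,[Y_i,M]_{q_i^{-1}}]_{q_i^{-2}}$.
\end{proof}

By \eqref{eq:act} and \eqref{eq:extremal} each $\pi(\xi_\gamma)$ is an iterated $q$-commutator, and Lemma \ref{lem:pi}(1) evaluates $\pi(u_k)$ when $u_k$ is not extremal. We spell out the result for the two families of Satake diagrams in case (c) which are not of type $A$.

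\begin{example}
We use Bourbaki's labelling and assume that $q_i=q$. In both families $S$ is of type $A_r$ for some $r$. With its nodes numbered in order, we have $(C^{-1})_{kl}=(-1)^{k+l}[k][r+1-l]/[r+1]$ for $k\le l$.

In type $CII_n$ we have $i=2$, $\nu=\varpi_2$ and $S=\{1,\dots,n-1\}$, and
\[
 x_2=qc_2\sum_{k=1}^{n-1}(-1)^k\frac{[\min(k,2)]\,[n-\max(k,2)]}{[n]}\,(E_k\cdots E_1)(E_{k+1}\cdots E_{n-1})(E_n\cdots E_3)\act E_2 .
\]
Here the indices decrease in the first and third bracket and increase in the second, which is empty for $k=n-1$.

In type $FII$ we have $i=4$, $\nu=\varpi_4$ and $S=\{3,4\}$, and
\[
 x_4=\frac{qc_4}{[3]}\big([2]E_4E_3-E_3E_4\big)E_2E_1E_3E_2E_3\act E_4 .
\]
\end{example}

\begin{remark}
Part (b) contains the formulas of \cite[Section 3.3]{DK19} for $AII_3$ and $AIII_{11}$. In type $AIV$ their formula is a product of two $q$-exponentials. For instance, for $\mathfrak{sl}_3$ part (c) gives $x_1=z_1+z_2$ and $y_1=z_1z_2$ with $z_1=c_1T_1(E_2)$ and $z_2=c_2T_2(E_1)$.
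\end{remark}

\subsection{Partial quasi $K$-matrices}\label{sec:partial}
The elements $2\nu_i\in Q$, one for each $\tau$-orbit in $I_f$, are linearly independent. As $\K^\times$ is divisible, there is a group homomorphism $\psi:Q\to\K^\times$ with $\psi(2\nu_i)=\kappa_i$ for all $i\in I_f$. Let $\Psi$ be the automorphism of $U$ which acts on $U_\mu$ by $\psi(\mu)$, and define
\begin{equation}\label{eq:Omega}
 \Omega_w=\Psi\circ T_w\circ\Psi^{-1}\quad\text{for } w\in\tW,\qquad \Omega_i=\Omega_{\ts_i}.
\end{equation}
By \eqref{eq:refl} and \eqref{eq:integer} we have
\begin{equation}\label{eq:Omega2}
 \Omega_i|_{U_\mu}=\kappa_i^{n_i(\mu)}\,T_{\ts_i}|_{U_\mu}\qquad\text{for }\mu\in\Lambda.
\end{equation}
So $\Qkm_w$ does not depend on the choice of $\psi$. This is the rescaling of \cite[Section 3.4]{DK19}, where their square root $\widetilde c_i$ is taken to be our $c_i$ in cases (a) and (b).

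The following calculation parallels the rank one formula in \cite[Theorem B(2)]{WZ23}.

\begin{lemma}\label{lem:OmegaB}
For $i\in I_f$ and $J=J_i$ we have $\Omega_i^{-1}(\cB_J)=\cB_J'$.
\end{lemma}

\begin{proof}
We have $T_{w_J}=T_{\ts_i}T_{w_X}=T_{w_X}T_{\ts_i}$, and $T_{w_X}^2$ commutes with $\Psi$. By Corollary \ref{cor:black} we may therefore replace $\Omega_i^{-1}$ by
\[
 \Phi=\Omega_i^{-1}T_{w_X}^{-2}=\Psi T_{w_X}^{-1}T_{w_J}^{-1}\Psi^{-1}.
\]
This map preserves $U_X$ and the set $\{(K_iK_{\tau(i)}^{-1})^{\pm1}\}$. Let $l=\tau\tau_J(i)\in\{i,\tau(i)\}$. Equation \eqref{eq:Tw0} gives
\[
 T_{w_X}^{-1}T_{w_J}^{-1}(B_i)=\big(q_i^2c_iF_l-T_{w_X}^{-1}(E_{\tau(l)})K_l+s_iK_l\big)K_{\beta_l-\alpha_l}.
\]
Conjugation by $\Psi$ multiplies the three summands by $\psi(-\alpha_l-\beta_i)$, $\psi(\beta_l+\alpha_i)$ and $1$, respectively. Hence $\Phi(B_i)$ is a nonzero multiple of
\[
 \Big(F_l-\frac{\psi(2\alpha_i+2\beta_i)}{q_i^2c_i}\,T_{w_X}^{-1}(E_{\tau(l)})K_l+\frac{\psi(\alpha_l+\beta_i)}{q_i^2c_i}\,s_iK_l\Big)K_{\beta_l-\alpha_l}.
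\]
The scalar $\psi(2\alpha_i+2\beta_i)$ is $\kappa_i^2$ in cases (a) and (b), and it is $\kappa_i$ in case (c), where $l=i$. By \eqref{eq:kappa} it always equals $q_i^2c_i\,q^{(\alpha_l,\beta_l)}c_{\tau(l)}$. If $s_i\ne0$, then we are in case (a) and $\psi(\alpha_l+\beta_i)=q_i^2c_i$. So the bracket is $B_l'$. Since $K_{\beta_l-\alpha_l}^{\pm1}$ lies in the algebra generated by $U_X$ and $(K_iK_{\tau(i)}^{-1})^{\pm1}$, the claim follows.
\end{proof}

We now come to the central identity of this paper.

\begin{theorem}\label{thm:reflection}
For every $i\in I_f$ we have $\Omega_i(\Qkm_i^{-1}\Qkm)=\Qkm\,\Qkm_i^{-1}$. Each $\deg_{J_i}$-homogeneous component of either side is a finite sum.
\end{theorem}

\begin{proof}
Let $J=J_i$ and $L=\Qkm\,\Qkm_i^{-1}$. We have to show that $\Omega_i^{-1}(L)=\Qkm_i^{-1}L\,\Qkm_i$.

The element $L$ commutes with $\cB_J$, and its weights lie in $\Lambda$. For $j\in J$ the relation $B_jL=LB_j$ shows that $LF_j-F_jL\in K_j^{-1}\hU$, so $r_j(L)=0$ by \eqref{eq:commF}. Hence the $\deg_J$-homogeneous components of $L$ are elements of the algebra $\cN$ of Lemma \ref{lem:nil}.

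An element $x\in U$ commutes with $\cB_J$ if and only if it is spherical for the adjoint action. This follows from $\ad(b)(x)=b_{(1)}xS(b_{(2)})$ and $bx=\ad(b_{(1)})(x)b_{(2)}$, as $b_{(1)}\in\cB_J$. Decompose $\cN$ into a direct sum of $Q$-graded simple $U_J$-modules. The component $x$ of $L$ in such a summand $V$ is again spherical and has weights in $\Lambda$. It suffices to prove for each nonzero such $x$ that
\[
 z=\Qkm_i^{-1}x\,\Qkm_i-\Omega_i^{-1}(x)
\]
vanishes. Let $x_0\neq0$ be the lowest weight component of $x$ and let $\mu\in\Lambda$ be its weight. We establish three properties of $z$.

(i) \emph{The element $z$ commutes with $\cB_J'$.} For the first summand this follows from $B_j\Qkm_i=\Qkm_iB_j'$, and for the second from Lemma \ref{lem:OmegaB}.

(ii) \emph{All weight components of $z$ lie in $VU_J^+$.} We have $U_J^+x_0U_J^+=VU_J^+$, so the claim holds for the first summand. By Lemma \ref{lem:nil}(2) the element $T_{w_J}(x_0)$ is a highest weight vector of $V$. For a weight vector $y$ the element $\ad(F_j)(y)$ is a linear combination of $F_jK_jy$ and $yF_jK_j$, and $T_{w_J}^{-1}(F_jK_j)=-E_{\tau_J(j)}$ by \eqref{eq:Tw0}. Therefore $T_{w_J}^{-1}(V)\subseteq U_J^+x_0U_J^+$. The weight components of $x$ commute with $U_X$, so $T_{\ts_i}^{-1}$ and $T_{w_J}^{-1}$ agree on them. This gives the claim for the second summand.

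(iii) \emph{The component of $z$ of weight $\mu$ is zero.} For the first summand this component is $x_0$. As a $U_J$-module, $V$ has lowest weight $-n\nu_i$ with $n=n_i(\mu)\in\Z_{\geq 0}$. By Proposition \ref{prop:extreme}, Lemma \ref{lem:nil}(2) and \eqref{eq:Omega2}, the component of $x$ of weight $\ts_i(\mu)$ is $\kappa_i^nT_{\ts_i}(x_0)=\Omega_i(x_0)$. So the component of $\Omega_i^{-1}(x)$ of weight $\mu$ is $x_0$ as well.

Assume that $z\ne0$, and let $z_\lambda$ be a nonzero weight component of minimal height. By (i) it commutes with $F_j$ for all $j\in J$, so $z_\lambda\in\cN$ by \eqref{eq:commF}. By (ii) and Lemma \ref{lem:nil}(1) we get $z_\lambda\in\cN\cap VU_J^+=V$. As $z_\lambda$ is killed by all $\ad(F_j)$ with $j\in J$, it has weight $\mu$. This contradicts (iii).
\end{proof}

Let $w=\ts_{i_1}\cdots\ts_{i_r}$ be a reduced expression. Alongside the partial quasi $K$-matrix $\Qkm_w$ defined by \eqref{eq:partial} we consider its mirror image
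\[
 \fY_w=\Qkm_{i_r}\cdot\Omega_{i_r}^{-1}(\Qkm_{i_{r-1}})\cdots\Omega_{i_r}^{-1}\cdots\Omega_{i_2}^{-1}(\Qkm_{i_1}).
\]
By \eqref{eq:positive} all factors of $\Qkm_w$ and $\fY_w$ lie in $\hU$. The weights of the factors coming from $\Qkm_{i_k}$ are non-negative multiples of
\[
 \lambda_k=\ts_{i_1}\cdots\ts_{i_{k-1}}(\nu_{i_k})\quad\text{and}\quad\lambda_k'=\ts_{i_r}\cdots\ts_{i_{k+1}}(\nu_{i_k}),
\]
respectively, and $w(\lambda_k')=-\lambda_k$.

\begin{theorem}\label{thm:partial}
Let $w\in\tW$. The elements $\Qkm_w$ and $\fY_w$ do not depend on the chosen reduced expression. There is an element $\fD_w\in\hU$ with $\Omega_w(\fD_w)\in\hU$ such that
\begin{equation}\label{eq:twofact}
 \Qkm=\fY_w\,\fD_w=\Omega_w(\fD_w)\,\Qkm_w .
\end{equation}
\end{theorem}

\begin{proof}
We first prove \eqref{eq:twofact} for a fixed reduced expression, by induction on its length, starting from $\fD_1=\Qkm$. Let $w=u\ts_j$. Then $\fY_w=\Qkm_j\Omega_j^{-1}(\fY_u)$ and $\Qkm_w=\Omega_u(\Qkm_j)\Qkm_u$. Set
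\[
 \fD_w=\fY_w^{-1}\Qkm=\Omega_j^{-1}(\fY_u)^{-1}\cdot\Qkm_j^{-1}\Qkm\in\hU .
\]
Theorem \ref{thm:reflection} gives $\Omega_j(\fD_w)=\fY_u^{-1}\Qkm\,\Qkm_j^{-1}=\fD_u\Qkm_j^{-1}$. Hence $\Omega_w(\fD_w)=\Omega_u(\fD_u)\Omega_u(\Qkm_j)^{-1}$ lies in $\hU$, and $\Omega_w(\fD_w)\Qkm_w=\Omega_u(\fD_u)\Qkm_u=\Qkm$.

Let $\Gamma_w^\pm$ be the group of elements of $\hU$ with constant term $1$ whose weights $\mu$ all satisfy $w(\mu)\in\pm Q^+$. Then $\Gamma_w^+\cap\Gamma_w^-=\{1\}$. So an element of $\hU$ has at most one factorisation in $\Gamma_w^-\Gamma_w^+$, and at most one in $\Gamma^+_{w^{-1}}\Gamma^-_{w^{-1}}$. The two factorisations in \eqref{eq:twofact} are of these forms. Hence $\fY_w$ and $\Qkm_w$ depend only on $w$.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $\g$ be of finite type. For all generalised Satake diagrams, all parameters $\bc$, $\bs$ and every reduced expression $\widetilde w_0=\ts_{i_1}\cdots\ts_{i_r}$ we have
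\[
 \Qkm=\Qkm^{[r]}\cdots\Qkm^{[2]}\,\Qkm^{[1]}.
\]
Here $\Qkm^{[k]}$ is the series for $\Qkm_{i_k}$ in Theorem \ref{thm:rankone}, with $\Omega_{i_1}\cdots\Omega_{i_{k-1}}$ applied to its arguments.
\end{corollary}

\begin{proof}
Any weight $\mu$ of $\fD_{\widetilde w_0}$ lies in $\Lambda\cap Q^+$ and satisfies $\widetilde w_0(\mu)\in Q^+$. But $\widetilde w_0(\mu)=w_I(\mu)\in-Q^+$, because $w_X$ fixes $\Lambda$. Hence $\fD_{\widetilde w_0}=1$.
\end{proof}

If $\tW$ is infinite, then one can pass to the limit on both sides.

\begin{corollary}\label{cor:infinite}
Let $(i_k)_{k\in\Z}$ be a sequence in $I_f$ all of whose finite segments give reduced expressions. Set $w_n=\ts_{i_1}\cdots\ts_{i_n}$ and $u_n=\ts_{i_{-n}}\cdots\ts_{i_0}$. Then the limits $\Qkm^+=\lim\Qkm_{w_n}$ and $\Qkm^-=\lim\fY_{u_n}$ exist in $\hU$, and
\[
 \Qkm=\Qkm^-\,\Qkm^{\circ}\,\Qkm^+
\]
where all weight components of $\Qkm^{\circ}$ lie in $U^+\cap\bigcap_n\big(T_{w_n}(U^+)\cap T_{u_n}^{-1}(U^+)\big)$.
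\end{corollary}

\begin{proof}
The elements $2\lambda_k\in Q^+$ are pairwise distinct, since $w_n^{-1}(\lambda_k)$ is negative exactly for $n\geq k$. So $\Qkm^+$ exists, and similarly so does $\Qkm^-$. The element $\Qkm^\circ$ is the limit of $G_m=\fY_{u_m}^{-1}\Qkm\,\Qkm_{w_m}^{-1}$. For $m\ge n$ write $u_m=u'u_n$ and $w_m=w_nw'$. Then \eqref{eq:twofact} gives
\begin{align*}
 \Omega_{u_n}(G_m)&=\fY_{u'}^{-1}\,\Omega_{u_n}(\fD_{u_n})\,\Omega_{u_n}(\Qkm_{w_m})^{-1},\\
 \Omega_{w_n}^{-1}(G_m)&=\Omega_{w_n}^{-1}(\fY_{u_m})^{-1}\,\fD_{w_n}\,\Qkm_{w'}^{-1}.
\end{align*}
All factors on the right lie in $\hU$, because $u_nw_m$ and $u_mw_n$ are reduced.
\end{proof}

\begin{remark}
Let $\g$ be untwisted affine, let $X=\emptyset$, and let the sequence be the periodic one coming from a regular translation in $\tW$. Then the above intersection is the commutative algebra generated by the imaginary root vectors, see \cite[Section 3]{BN04}. So $\Qkm$ has a triangular factorisation of the shape which is expected for spectral $K$-matrices in \cite[Section 1]{ALPV26}. We do not compute $\Qkm^\circ$, and we make no claim about the rationality properties predicted there.
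\end{remark}

\subsection{The relative braid group action}\label{sec:braid}
Defining braid group symmetries of $\cB$ by conjugation with $\Qkm_i$ is the idea of Wang and Zhang \cite{WZ23}. The difficulty is to show that $\cB$ is preserved. We need one more lemma.

\begin{lemma}\label{lem:bimodule}
Let $i\in I_f$, $J=J_i$ and $k\notin J$. Then $\cB_J'F_k\cB_J'=\cB_J'\,\Omega_i^{-1}(F_k)\,\cB_J'$.
\end{lemma}

\begin{proof}
Consider the action $\ad'(u)(y)=u_{(2)}yS^{-1}(u_{(1)})$, which satisfies $uy=\ad'(u_{(2)})(y)\,u_{(1)}$. The module $V'=\ad'(U_J)(F_k)$ has highest weight vector $F_k$. For a weight vector $y\in V'$ and $j\in J$, Equation \eqref{eq:coideal} gives
\[
 \ad'(F_j)(y)\in B_jy+\ad'(U_J^+U_J^0)(y)\,\cB_J .
\]
By downward induction on the weight we obtain $V'\subseteq\cB_JF_k\cB_J$.

The Chevalley involution intertwines $\ad$ and $\ad'$, and it commutes with $T_w$ up to a scalar on each weight space \cite[37.2.4]{Lus94}. Hence Lemma \ref{lem:nil}(2), applied to $E_k$, shows that $T_{\ts_i}(F_k)\in V'$. Therefore
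\begin{equation}\label{eq:TF}
 T_{\ts_i}(F_k)\in\cB_JF_k\cB_J .
\end{equation}
Applying $\Omega_i^{-1}$ and Lemma \ref{lem:OmegaB} we get $F_k\in\cB_J'\Omega_i^{-1}(F_k)\cB_J'$.

For the other inclusion let $\sigma$ be the anti-automorphism of $U$ which fixes all $E_j$, $F_j$ and inverts all $K_j$. It satisfies $\sigma T_j\sigma=T_j^{-1}$, and it maps the algebra $\cB_J$ for the parameters $(c_{\tau(j)})_j$ and $\bs$ onto $\cB_J'$. Applying $\sigma$ to \eqref{eq:TF} for these parameters gives $T_{\ts_i}^{-1}(F_k)\in\cB_J'F_k\cB_J'$.
\end{proof}

\begin{theorem}\label{thm:braid}
For each $i\in I_f$ there is an automorphism $\bT_i$ of $\cB_{\bc,\bs}$ such that $\bT_i(b)\,\Qkm_i=\Qkm_i\,\Omega_i^{-1}(b)$ for all $b\in\cB_{\bc,\bs}$. These automorphisms satisfy the braid relations of $\tW$.
\end{theorem}

\begin{proof}
Let $J=J_i$, $L=\Qkm\,\Qkm_i^{-1}$ and $R=\Qkm_i^{-1}\Qkm=\Omega_i^{-1}(L)$. We must show that $\Qkm_i^{-1}\cB\,\Qkm_i=\Omega_i^{-1}(\cB)$. Both conjugation by $\Qkm_i^{-1}$ and $\Omega_i^{-1}$ preserve $U_\Theta^0$ and map $\cB_J$ onto $\cB_J'$. It therefore suffices to show for $k\notin J$ that
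\[
 Z_k=\Qkm_i^{-1}B_k\Qkm_i\qquad\text{and}\qquad G_k=\Omega_i^{-1}(B_k)
\]
generate the same $\cB_J'$-bimodule.

The element $Z_k$ has components only in $\deg_J$-degrees $-1$, $0$, $1$. As $Z_k=RB_k'R^{-1}$, each of them is a finite sum by Theorem \ref{thm:reflection}. So $Z_k\in U$. In the same way $Z_k'=\Qkm_iB_k'\Qkm_i^{-1}=L^{-1}B_kL$ lies in $U$. Set $G_k'=\Omega_i^{-1}(Z_k')$. Applying $\Omega_i^{-1}$ to $B_kL=LZ_k'$ we obtain the second of the relations
\[
 Z_kR=RB_k',\qquad G_kR=RG_k'.
\]
Since $F_k$ commutes with $\Qkm_i$, we have
\begin{align*}
 Z_k&\in F_k+K_k^{-1}\cP_J,& G_k&\in\Omega_i^{-1}(F_k)+K_k^{-1}\cP_J,\\
 B_k'&\in F_k+K_k\cP_J,& G_k'&\in\Omega_i^{-1}(F_k)+K_k\cP_J .
\end{align*}
By Lemma \ref{lem:bimodule} we can write $\Omega_i^{-1}(F_k)=\sum bF_kb'$ with $b,b'\in\cB_J'$. As $R$ commutes with $\cB_J'$, Lemma \ref{lem:rigid} applies to $z=G_k-\sum bZ_kb'$ and $z'=G_k'-\sum bB_k'b'$. Hence $G_k=\sum bZ_kb'$. Expressing $F_k$ in terms of $\Omega_i^{-1}(F_k)$ instead, the same argument gives $Z_k\in\cB_J'G_k\cB_J'$. Thus $\bT_i$ is an automorphism of $\cB$.

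Finally, let $w=\ts_{i_1}\cdots\ts_{i_r}$ be reduced. Induction on $r$, using $\fY_{u\ts_j}=\Qkm_j\Omega_j^{-1}(\fY_u)$, shows that
\[
 \bT_{i_r}\cdots\bT_{i_1}(b)\cdot\fY_w=\fY_w\cdot\Omega_w^{-1}(b)\qquad\text{for all } b\in\cB.
\]
By Theorem \ref{thm:partial} the composition $\bT_{i_r}\cdots\bT_{i_1}$ therefore depends only on $w$. This gives the braid relations.
\end{proof}

\end{document}
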